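\documentclass[aps,pre,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\diam{\operatorname{diam}}
\def\PP{\mathbf{P}}
\def\EE{\mathbf{E}}
\def\HH{\mathbb{H}}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}

\begin{document}

\title{Spanning Iso-height Lines of (2+1)-Dimensional Growing Surfaces Are Not Schramm-Loewner Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The iso-height lines that span a periodic surface have been reported to be SLE$_{8/3}$ curves for ballistic deposition (BD), Eden and restricted solid-on-solid (RSOS) growth, and this value has been proposed as a mark of the Kardar-Parisi-Zhang (KPZ) class. We prove that, for any translation-invariant surface and every $\kappa>0$, every scaling limit of the spanning lines is singular with respect to SLE$_\kappa$, already on arbitrarily short initial segments. The one assumption is that the mean number of crossing lines changes by a bounded factor when the strip is thinned by a fixed fraction. The proof combines an exact finite-size inequality with a deterministic theorem: no curve, cut by a typical horizontal line, starts as SLE does. All values except $\kappa=8/3$ fail through their boundary exponent. That value fails through the probability of following a narrow channel.
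\end{abstract}

\maketitle

Growing surfaces are usually sorted into universality classes by their roughness, growth and dynamical exponents. For the KPZ equation~\cite{KPZ} on a two-dimensional substrate these numbers come from simulations and approximate theories, so further characteristics are valuable. The geometry of iso-height lines is a natural source of them~\cite{KH}. If these lines were described by Schramm-Loewner evolution (SLE$_\kappa$)~\cite{Schramm}, the single parameter $\kappa$ would determine their whole law. This does happen for the Gaussian free field, where suitable boundary values force an interface that converges to SLE$_4$~\cite{SS}.

For nonequilibrium surfaces the evidence has been numerical. SLE behavior was reported for WO$_3$ films~\cite{WO3} and for the KPZ equation~\cite{S08}. Saberi, Dashti-Naserabadi and Rouhani~\cite{SDR} then studied BD, Eden and RSOS surfaces on a $3L\times L$ torus and collected the lines at mean height that join the bottom of the sample to its top. They measured the fractal dimension, the winding angle, the left passage probability and the Loewner driving function. They concluded that the lines are SLE$_{8/3}$ in all three models, and hence that the models belong to the KPZ class.

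Later simulations have cast doubt on this picture. Conformal invariance of the contours of growth models was disputed in~\cite{HRMA}. Cao, Rosso and Santachiara found that KPZ level lines fail a three-point test~\cite{CRS}, and Abril \emph{et al.} found that coastlines of rough landscapes fail the left passage test~\cite{Abril}. These studies concern particular models at finite size.

In this paper we treat the SLE hypothesis for spanning lines by proof, for all growth rules and all $\kappa$ at once. The idea is that on a periodic substrate the bottom of the sample is an arbitrary cut. The law of the lines cannot change when the cut is moved, whereas the law of SLE does.

Consider a random height field on an $L_x\times L$ torus whose law is invariant under translations. BD, Eden and RSOS surfaces grown from a flat substrate have this property at all times. Extend the field periodically to the cylinder $\mathbb Z_{L_x}\times\mathbb Z$. The iso-height lines consist of the dual edges that separate the sites above the mean height from the others. We put the dual vertices at integer points of the complex plane and call $\im z$ the \emph{ordinate} of $z$. The lines are traced by a walker, in one or both directions, with a fixed tie-breaking rule. We use only that the rule commutes with translations and gives each directed edge a unique successor and a unique predecessor.

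A \emph{crossing} of $[a,b]$ is a path of the walker from ordinate $a$ to ordinate $b>a$ whose other vertices lie strictly in between. Let $\cC[a,b]$ be the set of crossings and put $n(\ell)=\EE\,\#\cC[0,\ell]$. Lift each crossing to the plane and translate it to start at $0$. Pooling the crossings of many samples gives the law
\be
\nu_\ell(\cA)=\frac{\EE\,\#\{\gamma\in\cC[0,\ell]:\gamma\in\cA\}}{n(\ell)} .
\ee
The ensemble of~\cite{SDR} is the case $\ell=L$, $L_x=3L$. Curves are continuous, and we compare them in the uniform distance up to reparametrization.

In step iv) we construct a Borel set $G$ of curves that start at $0$ and lie in the closed upper half-plane $\overline\HH$. Membership in $G$ is decided by any initial segment, and \emph{chordal SLE$_\kappa$ in $\HH$ belongs to $G$ almost surely, for every $\kappa>0$}. Dipolar SLE~\cite{BBH} and chordal SLE in a strip are absolutely continuous with respect to half-plane SLE near their starting point~\cite{LSW,SW}, so they too belong to $G$ almost surely.

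\medskip\noindent\textbf{Theorem 1.}
\emph{Take a sequence of translation-invariant surfaces and strip heights $\ell\to\infty$ such that, for fixed $\lambda\in(0,1)$ and $K<\infty$,}
\be\label{R}
0<n(\ell-\lceil\lambda\ell\rceil)\le K\,n(\ell).
\ee
\emph{If the law of $\gamma/\ell$ under $\nu_\ell$ converges weakly to $\nu$, then $\nu(G)=0$. Hence, for every $\kappa>0$, the law $\nu$ is singular with respect to chordal and dipolar SLE$_\kappa$ on every initial segment.}
\medskip

Condition (\ref{R}) holds for $\ell=L$ whenever the mean numbers of lines crossing the sample and crossing half of it are both of order one. Some such condition is needed, since a thin cluster of any prescribed shape and of vertical extent exactly $\ell$ can be planted at a random position on a large torus.

The condition is automatic at suitable scales. Suppose only that $L_x\le L^p$ and $n(L)\ge L^{-p}$ for some $p$. We shall see that $n$ is nonincreasing, and clearly $n(1)\le L_x$. So the product of the ratios $n(\ell/2)/n(\ell)$ over the powers of two $\ell\in[\sqrt L,L]$ is at most $L^{2p}$. There are at least $\frac12\log_2L-1$ factors, so for large $L$ one of them is at most $2^{5p}$. Theorem 1 applies along these heights.

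The obstruction behind Theorem 1 is deterministic.

\medskip\noindent\textbf{Theorem 2.}
\emph{Let $\Gamma$ be any planar curve. For Lebesgue-almost every $a$, no subarc of $\Gamma$ that starts at ordinate $a$ and stays in $\{\im z\ge a\}$ is a translate of a curve in $G$.}
\medskip

By Fubini's theorem, it follows that a random countable family of curves whose law is invariant under vertical translations almost surely has no subarc that starts on the real axis and is a translate of a curve in $G$. Thus, if the contours have a continuum limit of this kind, no rule for selecting spanning lines from it can produce SLE, whether or not (\ref{R}) holds.

Several ideas in the proof have precedents. Translation invariance is known to fix certain half-plane exponents in percolation~\cite{LSW1}. The convexity in step i) is a stationary version of the convexity of truncated variation~\cite{Loch}. The first argument of step ii) is familiar from self-similar processes with stationary increments~\cite{Vervaat}. The averaging in step iv) is an elementary form of the shift invariance of tangent distributions~\cite{MP,Hochman}. Alberts and Duminil-Copin showed that SLE$_{8/3}$ does renew itself at its bridge lines~\cite{ADC}, whose ordinates form a set of measure zero.

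We use the following notation. For a curve $\gamma$, let $\sigma_a$ be the last time at which $\im\gamma\le a$. Let $\theta_a\gamma$ be the part after $\sigma_a$, and $\gamma^{a,b}$ the part between $\sigma_a$ and $\sigma_b$, both translated to start at $0$. Let $\pi_b\gamma$ be the part up to the first visit to ordinate $b$. We write $|S|$ for Lebesgue measure, and $c,C$ for positive constants.

We also need five published facts about chordal SLE$_\kappa$ from $0$ to $\infty$ in $\HH$. Put $s=8/\kappa-1$.

(a) The curve is transient, and its law is invariant under dilations and under reflection in the imaginary axis. Dilation by $2$ is ergodic, as it is for the driving Brownian motion. For $\kappa\le4$ the curve is simple and meets $\mathbb R$ only at $0$. For $\kappa>4$ it returns to $\mathbb R$ at arbitrarily small times~\cite{RS,LSW2}.

(b) For $\kappa<8$, real $x$ and $r\le|x|/3$, it meets the disk $B(x,r)$ with probability at most $C(r/|x|)^s$~\cite{AK}.

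(c) Almost surely it meets the graph of $y=x/(\log x)^{1/(s-1)}$ in an unbounded set if $\kappa<4$, and the graph of $y=x^{-\log\log x}$ in an unbounded set if $\kappa=4$~\cite{SZ}. For $\kappa\le4$ the law of the trace is invariant under $z\mapsto-1/z$~\cite{Zhan}.

(d) For $\kappa\le4$, its image in the unit disk traverses an annulus of radii $r<R$ at least $k$ times with probability at most $C_k(r/R)^{p_k}$, uniformly in the center, where $p_k=\frac s2(\lfloor k/2\rfloor-1)$. This image has a H\"older parametrization of every order below $1/(1+\kappa/8)$~\cite{Werness}.

(e) For $\kappa=8/3$, let $A\not\ni0$ be a compact hull, so that $D=\HH\setminus A$ is simply connected. Then~\cite{LSW}
\be\label{restr}
\PP(\gamma\cap A=\emptyset)=\big(\partial_yu(0)\big)^{5/8},\quad u(z)=\im z-\EE_z\im B_\tau ,
\ee
where $B$ is planar Brownian motion and $\tau$ is its exit time from $D$. The function $u$ is the imaginary part of the normalized conformal map from $D$ onto $\HH$. It is positive and harmonic in $D$ and vanishes on $\partial D$.

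The proof has four steps. Table~\ref{tab} shows where each value of $\kappa$ is excluded.

\begin{table}[b]
\caption{\label{tab}Why SLE$_\kappa$ is incompatible with a movable cut.}
\begin{tabular}{llc}\hline\hline
Range & Obstruction & Step\\\hline
$\kappa<8/3$ & returns to the cut are too rare & ii)\\
$\kappa=8/3$ & narrow channels are too unlikely & iii)\\
$8/3<\kappa<4$\quad{} & returns to the cut are too frequent & ii)\\
$\kappa=4$ & returns are too close & iv)\\
$\kappa>4$ & the curve touches the cut & iv)\\\hline\hline
\end{tabular}
\end{table}

\medskip
i) \emph{Moving the cut.} We first show that, for integers $0<a\le m<\ell$ and every set $\cA$ of paths,
\begin{multline}\label{shift}
\big|\nu_\ell(\theta_a\gamma\in\cA)-\nu_\ell(\pi_{\ell-a}\gamma\in\cA)\big|\\
\le\frac{n(\ell-a)}{n(\ell)}-1\le\frac am\left(\frac{n(\ell-m)}{n(\ell)}-1\right).
\end{multline}

A path of the walker can be prolonged in only one way in each direction. Hence stopping at the first visit to $\ell-a$ maps $\cC[0,\ell]$ injectively into $\cC[0,\ell-a]$. In particular $n$ is nonincreasing. Likewise, discarding everything before the last visit to $a$ maps $\cC[0,\ell]$ injectively into $\cC[a,\ell]$.

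Let $\mu(\cA)$ be the mean number of crossings of $[0,\ell-a]$ whose shape is in $\cA$. By translation invariance, this is also the mean number for $[a,\ell]$. The two injections give
\begin{align*}
n(\ell)\,\nu_\ell(\theta_a\gamma\in\cA)&\le\mu(\cA),\\
n(\ell)\,\nu_\ell(\pi_{\ell-a}\gamma\notin\cA)&\le n(\ell-a)-\mu(\cA).
\end{align*}
Adding these, and doing the same for the complement of $\cA$, gives the first inequality in (\ref{shift}).

The second inequality holds because $n$ is convex. To see this, let $U\subset\cC[0,\ell-1]$ consist of the initial parts of crossings of $[0,\ell]$, and let $V\subset\cC[0,\ell-1]$ consist of the final parts of crossings of $[-1,\ell-1]$. Both have mean size $n(\ell)$. An element of $U\cap V$ prolongs in both directions to a crossing of $[-1,\ell]$. It is recovered from that crossing by stopping at the first visit to $\ell-1$ and keeping the part after the last visit to $0$. Therefore
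\[
n(\ell+1)\ge\EE\,\#(U\cap V)\ge2n(\ell)-n(\ell-1).
\]

We now pass to the limit in the setting of Theorem 1. Suppose that $\gamma_j\to\gamma$ uniformly and $a_j\to a$. For each $\epsilon>0$ and large $j$,
\[
\sigma_{a-\epsilon}(\gamma)\le\sigma_{a_j}(\gamma_j)\le\sigma_{a+\epsilon}(\gamma).
\]
So $\theta_{a_j}\gamma_j\to\theta_a\gamma$, unless $a$ is one of the countably many jumps of the monotone function $a\mapsto\sigma_a(\gamma)$. The same reasoning applies to $\pi_{1-a}$. By Fubini's theorem, for almost every $a$ both exceptional events have $\nu$-probability zero. Both laws in (\ref{shift}), taken at the cut $\lfloor a\ell\rfloor$ and rescaled, then converge weakly. Total variation distance is lower semicontinuous under weak convergence. Taking $m=\lceil\lambda\ell\rceil$, we obtain
\be\label{limit}
\big|\nu(\theta_a\gamma\in\cA)-\nu(\pi_{1-a}\gamma\in\cA)\big|\le Ka/\lambda
\ee
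for almost every $a\in(0,\lambda)$ and all Borel sets $\cA$.

\medskip
ii) \emph{Boundary exponent.} In this step and the next, $\gamma$ is chordal SLE$_\kappa$ in $\HH$ with $\kappa<4$, so that $s>1$. By (b), the squares $Q_j=[j,j+1]\times[0,1]$ satisfy
\be\label{Q}
\PP(\gamma\cap Q_j\ne\emptyset)\le C(1+|j|)^{-s}.
\ee
This is summable. By transience and scaling, all the times $\sigma_a$ are therefore finite.

\medskip\noindent\textbf{Proposition.}
\emph{For each $\kappa\in(0,4)$ there is an integer $k\ge1$ such that $\gamma^{k,k+1}$ and $\gamma^{0,1}$ have different laws.}
\medskip

Suppose first that $\kappa<8/3$, so that $s>2$, and assume that $\gamma^{1,2}$ and $\gamma^{0,1}$ have the same law. Put $X_a=\re\gamma(\sigma_a)$. By (\ref{Q}), $\PP(|X_1|>x)\le Cx^{1-s}$, so $\EE|X_1|<\infty$. Scaling and the assumption give
\[
\EE|X_2|=2\,\EE|X_1|=\EE|X_1|+\EE|X_2-X_1| .
\]
The triangle inequality is thus an equality, which means that $X_1(X_2-X_1)\ge0$ almost surely. So $X_1>0$ implies $X_2>0$. These two events have the same probability, hence they coincide almost surely. The event $\{X_1>0\}$ is then invariant under dilation by $2$, and it has probability $0$ or $1$. By reflection symmetry, $X_1=0$ almost surely. By scaling, $\gamma$ passes through $ia$ for every rational $a>0$. Being simple, it must be the imaginary axis, which is absurd.

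Suppose next that $8/3<\kappa<4$, so that $1<s<2$. Let $N$ be the largest number of nonoverlapping subarcs of $\gamma$ that start in $\{\im z\le1\}$ and have diameter at least $1$. We claim that $\EE N<\infty$.

Define $N_j$ in the same way for arcs starting in $Q_j$. Divide $Q_j$ into $q^2$ equal squares, with $q\ge4$. If $N_j\ge kq^2$, then one small square contains $k$ starting points, and $\gamma$ traverses the annulus of radii $1/q$ and $1/4$ about its center $k$ times. The map $z\mapsto(i-z)/(i+z)$ to the unit disk has uniformly bounded distortion on disks of radius $1/4$ centered in $\HH$. Hence (d) gives
\[
\PP(N_j\ge kq^2)\le C_k\,q^{2-p_k}
\]
uniformly in $j$. Since $p_k\to\infty$, each moment of $N_j$ is bounded uniformly in $j$. H\"older's inequality and (\ref{Q}) yield $\EE N_j\le C_\epsilon(1+|j|)^{-s(1-\epsilon)}$ for every $\epsilon\in(0,1)$. This is summable for small $\epsilon$, and $N\le\sum_jN_j$ proves the claim.

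Now assume that all the pieces $\gamma^{k,k+1}$ have the same law. By scaling, so do the $m$ nonoverlapping pieces $\gamma^{k/m,(k+1)/m}$ with $0\le k<m$. Therefore
\[
m\,\PP(\diam\gamma^{0,1/m}\ge1)\le\EE N .
\]
If $\gamma$ meets $[1,2]\times[0,1/m]$, then $\diam\gamma^{0,1/m}\ge1$. It follows that
\be\label{lin}
\PP\big(\gamma\text{ meets }[1,2]\times[0,\delta]\big)\le C\delta .
\ee
By scaling, $\gamma$ meets the part of the first graph in (c) that lies over $[2^j,2^{j+1}]$ with probability at most $Cj^{-1/(s-1)}$. This is summable because $s<2$. By the Borel-Cantelli lemma the intersection with the graph is bounded, contradicting (c).

\medskip
iii) \emph{Narrow channel.} For $\kappa=8/3$ we have $s=2$, and both arguments above break down. We use a different observable. For a curve $\eta$ starting at $0$, let $F_T(\eta)=(\pi-W)_+$, where $W$ is the horizontal extent of $\eta\cap\{\im z\le T\}$. Equivalently, $F_T(\eta)$ is the measure of the set of $x$ for which this part of $\eta$ lies in the channel $|\re z-x|<\pi/2$. We prove that, for large $T$,
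\begin{align}
\EE F_T(\gamma^{0,T})&\le C\,e^{-5T/8},\label{up}\\
\EE F_T(\gamma^{T,2T})&\ge c\,T^{1/16}e^{-5T/8}.\label{low}
\end{align}
By scaling, this gives the Proposition with $k=1$.

We shall apply (\ref{restr}) to two unbounded sets $A$, each contained in a horizontal strip. To justify this, apply it to the hulls $A\cap\{|\re z|\le R\}$ and let $R\to\infty$. The events decrease to $\{\gamma\cap A=\emptyset\}$. The functions $u$ converge by bounded convergence, and their derivatives at $0$ converge by Schwarz reflection. Below, $\zeta=z-x-iT$, square roots are principal, and constants do not depend on $x$ or $T$.

For (\ref{up}), let $|x|<\pi/2$ and
\[
D_x=\{\im z>T\}\cup\{z\in\HH:|\re z-x|<\pi/2\}.
\]
By Fubini's theorem, $\EE F_T(\gamma^{0,T})$ is the integral over these $x$ of the probability that $\gamma$ stays in $D_x$. The function
\[
v=\tfrac12\Big(\im\zeta+\re\sqrt{\pi^2/4-\zeta^2}\Big)
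\]
is harmonic in $D_x$ and satisfies $(\im\zeta)_+\le v\le(\im\zeta)_++\pi/4$. So $u-v$ is bounded, and it is nonpositive on $\partial D_x$. By the maximum principle, $u\le v\le\pi/4$ across the mouth of the channel at ordinate $T$. Solving the Dirichlet problem in the channel by a Fourier series gives
\[
\partial_yu(0)\le\sum_{k\text{ odd}}\frac1{\sinh kT}\le Ce^{-T}.
\]
Together with (\ref{restr}), this proves (\ref{up}).

For (\ref{low}), let $|x|\le T$. Start with the box $(-3T,3T)\times(0,2T)$ and remove the two vertical walls $\{x\pm\pi/2\}\times[T,2T]$. Then add the half-plane $\{\im z>2T\}$ and the open segment joining the tops of the walls. Call the resulting simply connected domain $D_x'$. The box communicates with the half-plane only through a channel that hangs from its ceiling.

Suppose that $\gamma$ stays in $D_x'$. Its part after $\sigma_T$ lies in the unbounded component of $D_x'\cap\{\im z>T\}$, which is the union of the channel and the half-plane. Hence
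\be\label{fub}
\EE F_T(\gamma^{T,2T})\ge\int_{-T}^T\PP(\gamma\text{ stays in }D_x')\,dx .
\ee
We bound $u$ from below, first in the channel, then around its lower end, and finally near $0$.

Since $\im B_\tau\le2T$, we have $u(x+2iT+i)\ge1$. Harnack's inequality and Hopf's lemma, in a neighborhood of the upper mouth whose shape does not depend on $T$, give $u\ge c\cos\xi$ at the points $x+\xi+i(2T-1)$ with $|\xi|<\pi/2$. Comparison with $c\cos\xi\,\sinh(y-T)/\sinh(T-1)$ in the channel yields
\be\label{mouth}
u(x+iT+i)\ge ce^{-T}.
\ee

Next put $w=\sqrt{i\zeta}-1$ and $\rho=\sqrt T-1$. On the closed channel,
\[
\re\sqrt{i\zeta}=\sqrt{(|\zeta|-\im\zeta)/2}\le\sqrt{\pi/4}<1 .
\]
So the half-disk $\{\re w>0,\ |w|<\rho\}$ corresponds to a region that avoids the channel. This region lies in the box, since $|\zeta|<T$ there. The half-circle $|w|=1$, $\re w\ge0$ is a fixed compact arc in the $\zeta$ plane, disjoint from the walls. By (\ref{mouth}) and Harnack's inequality, $u\ge ce^{-T}$ on this arc.

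The harmonic function $g=\re(1/w-w/\rho^2)$ is at most $1$ on $|w|=1$, and it vanishes on $\re w=0$ and on $|w|=\rho$. Hence $u\ge ce^{-T}g$ in the half-annulus. At $w=\rho/2$ we have $g\ge T^{-1/2}$, so
\[
u(x+iy_0)\ge cT^{-1/2}e^{-T},\qquad y_0=T-\tfrac14(\sqrt T+1)^2 .
\]
For $T\ge6$ we have $T/2\le y_0\le3T/4$.

Finally, the rectangle $(-3T,3T)\times(0,T)$ lies in $D_x'$. Harnack's inequality and Hopf's lemma in this rectangle, rescaled by $T$, give
\[
\partial_yu(0)\ge cT^{-3/2}e^{-T}.
\]
By (\ref{restr}), the integrand in (\ref{fub}) is at least $cT^{-15/16}e^{-5T/8}$. Integrating over $x$ gives (\ref{low}) and completes the proof of the Proposition.

\medskip
iv) \emph{Typical cuts.} We now define $G$. Parametrize curves so that they are not constant on any interval. Let $G_0$ consist of the curves from $0$ in $\overline\HH$ that return to $\mathbb R$ at arbitrarily small times. Any other curve from $0$ in $\overline\HH$ has an initial segment that does not return to $\mathbb R$. We define $\gamma^{a,b}$ from such a segment. For small $b$ the result does not depend on the segment chosen. Among these curves we single out two kinds of sets.

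Let $N(r)$ be the largest number of nonoverlapping subarcs of diameter at least $r$. The set $G_1$ consists of the curves that have an initial segment with $\sup_r r^2N(r)<\infty$ and that satisfy
\be\label{deep}
\diam\gamma^{0,8^{-j}}\ge2^{-j}\quad\text{for infinitely many }j.
\ee

Fix a countable algebra that generates the Borel sets of curves. For $\cA$ in this algebra and an integer $k\ge1$, put
\[
\Delta_j(\gamma)=\mathbf 1_\cA\big(2^j\gamma^{k2^{-j},(k+1)2^{-j}}\big)-\mathbf 1_\cA\big(2^j\gamma^{0,2^{-j}}\big),
\]
where the finitely many undefined terms are set to zero. The set $G_{k,\cA}$ consists of the curves with
\be\label{avg}
\liminf_{J\to\infty}\frac1J\sum_{j=1}^J\Delta_j(\gamma)>0 .
\ee
Let $G$ be the union of $G_0$, $G_1$ and all the $G_{k,\cA}$. It is a Borel set, and membership depends only on an arbitrarily short initial segment.

We check that SLE$_\kappa$ lies in $G$ almost surely. For $\kappa>4$ it lies in $G_0$, by (a).

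For $\kappa=4$ it lies in $G_1$. Indeed, by (d) its initial segments have H\"older parametrizations of order $1/2$, which gives $N(r)\le Cr^{-2}$. By (c) and inversion, it contains points $z\ne0$ arbitrarily close to $0$ with $\im z\le|z|^4$. If $2^{-j}\le|z|<2^{1-j}$ and $j\ge4$, then $\im z\le8^{-j}$. So $z$ lies on $\gamma^{0,8^{-j}}$, and (\ref{deep}) follows.

For $\kappa<4$, the Proposition provides $k$ and a set $\cA$ in the algebra with $\PP(\gamma^{k,k+1}\in\cA)>\PP(\gamma^{0,1}\in\cA)$. Since $\Delta_j(\gamma)=\Delta_0(2^j\gamma)$, Birkhoff's theorem and (a) show that the averages in (\ref{avg}) converge to the difference of these probabilities. So $\gamma\in G_{k,\cA}$.

\medskip\noindent\emph{Proof of Theorem 2.}
Discard the countably many values that $\im\Gamma$ takes at local minima. Let $a$ be any other value, and let $\Gamma[t_0,t_1]$ start at ordinate $a$ and stay in $\{\im z\ge a\}$. Then $\im\Gamma>a$ on $(t_0,t_1)$, so the subarc is not in $G_0$. For rational $t\in(t_0,t_1)$, the time $t_0$ is the time $\sigma_a$ of the curve $\Gamma[0,t]$. There are countably many such curves. It therefore suffices to show, for an arbitrary curve $\Gamma$, that $\theta_a\Gamma\notin G_1$ and $\theta_a\Gamma\notin G_{k,\cA}$ for almost every $a$ in the interval $I$ between its lowest and its final ordinate.

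Let $S=\{a\in I:\theta_a\Gamma\in G_{k,\cA}\}$. Put $f_j(a)=\mathbf 1_\cA(2^j\Gamma^{a,a+2^{-j}})$, with the value $0$ where this is undefined. For each $a\in S$ and all large $j$,
\[
\Delta_j(\theta_a\Gamma)=f_j(a+k2^{-j})-f_j(a).
\]
The integral of the right side over $S$ is at most $|S\,\triangle\,(S+k2^{-j})|$ in absolute value. This tends to $0$, because translation is continuous in $L^1$. The terms are bounded, so Fatou's lemma shows that the integral over $S$ of the lower limit in (\ref{avg}) is at most $0$. That lower limit is positive on $S$. Hence $|S|=0$.

Now suppose that $\theta_a\Gamma\in G_1$. Since $\sigma_b\downarrow\sigma_a$ as $b\downarrow a$, there is a rational $b>a$ such that $\Gamma^{a,b}$ satisfies $\sup_r r^2N(r)<\infty$. For fixed $b$, the values of $a$ with this last property form an interval with right endpoint $b$. Take $a_0$ in this interval and put
\[
E_j=\{a\in[a_0,b-8^{-j}]:\diam\Gamma^{a,a+8^{-j}}\ge2^{-j}\}.
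\]
Points of an arithmetic progression with step $8^{-j}$ give nonoverlapping subarcs of $\Gamma^{a_0,b}$. So each such progression contains at most $C4^j$ points of $E_j$, and $|E_j|\le C4^j8^{-j}=C2^{-j}$. By the Borel-Cantelli lemma, (\ref{deep}) fails for $\theta_a\Gamma$ at almost every $a\in[a_0,b)$. Countably many choices of $a_0$ and $b$ cover all cases. $\square$

\medskip\noindent\emph{Proof of Theorem 1.}
By Theorem 2 and Fubini's theorem, $\nu(\theta_a\gamma\in G)=0$ for almost every $a\in(0,1)$. Moreover, $\pi_{1-a}\gamma\in G$ exactly when $\gamma\in G$. So (\ref{limit}) gives $\nu(G)\le Ka/\lambda$ for almost every $a\in(0,\lambda)$. Letting $a\to0$, we obtain $\nu(G)=0$. $\square$

\medskip
In conclusion, spanning iso-height lines of a periodic surface that satisfies (\ref{R}) have no SLE scaling limit, whatever the growth rule. In particular, the driving function of a limit curve is not a Brownian motion on any initial time interval, for any diffusivity. For BD, Eden and RSOS growth, the SLE$_{8/3}$ identification of~\cite{SDR} can therefore hold only approximately, unless the number of crossing lines degenerates in such a way that (\ref{R}) fails. We have not proved (\ref{R}) at $\ell=L$ for these models. It is a statement about two mean counts and can be checked directly.

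The proof also suggests why $8/3$ was found. The left passage and driving function tests of~\cite{SDR} probe the curve near the cut. Step ii) shows that there $8/3$ is the only value compatible with translation invariance at the level of the boundary exponent, and the roughness exponent plays no part in this. The remaining discrepancy, between (\ref{up}) and (\ref{low}), was detected only in rare events and with the small exponent $1/16$. We offer this as an interpretation of the numerical agreement, not as a theorem.

Our results concern the lines where they leave the cut. They do not exclude a fractal dimension of $4/3$, SLE-like behavior in the interior of the sample, or SLE variants with force points at the starting point. Nor do they decide whether the three models belong to the KPZ class. Inequality (\ref{shift}), which holds at every size and contains no fitted parameter, is a constraint that any exact description of the spanning lines must meet.

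\end{document}
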